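\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ads}{{\mathrm{AdS}_2}}
\newcommand{\dd}{{\rm d}}
\newcommand{\im}{{\rm i}}
\newcommand{\nn}{\nonumber}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\mass}{\mathsf M}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\title{Twisted Index on Hyperbolic Four-Manifolds\\ with Cones, Cusps and Funnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We compute the 1-loop determinants that build the topologically twisted index of four-dimensional $\mathcal N=1$ gauge theories on flat torus fibrations over any complete hyperbolic orbisurface of finite type. The whole spectrum is kept, including the continuum. On $\ads\times T^2$ with an angular momentum fugacity, the logarithm of the determinant is a lattice series analytic in the R-charge. Depending on the arithmetic of the fugacity, it gives theta functions, elliptic Gamma functions, or a distribution that is nowhere a function. The two elliptic Gamma functions previously assigned to R-charges above and below one both occur, for every R-charge, in adjacent strips of the holonomy. Over a general base the determinant is a product of theta functions with Riemann--Roch exponents, times an explicit non-holomorphic factor for each cusp with trivial holonomy.
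\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Localization reduces many supersymmetric partition functions on compact manifolds to finite-dimensional integrals \cite{Pestun,FS,DFS}. A well-understood example is the topologically twisted index of $\mathcal N=1$ theories on $\Sigma\times T^2$, which is known when $\Sigma$ is a sphere \cite{CS}, a closed surface of any genus \cite{BZ,CKW} or a spindle \cite{Porb}. In these cases the spectrum is discrete, so the modes paired by supersymmetry cancel and only the unpaired ones contribute.

Hyperbolic spaces also have a continuous spectrum, for which pairing need not imply cancellation. Localization on such spaces was studied in \cite{AMMY,DGGN,GJR}, and the twisted index on $\ads\times S^1$ in \cite{CGP,P3d}. The work closest to ours is that of Iannotti and Pittelli \cite{IP}. They introduced the index on Euclidean $\ads\times T^2$, with fugacities $p=e^{2\pi\im\tau}$ for momentum on the torus and $q=e^{2\pi\im\omega}$ for angular momentum. They kept the normalizable unpaired modes and regularized the resulting triple product. For a chiral multiplet of R-charge $r$ and holonomy $u$ they found, up to the exponential of a cubic polynomial,
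\begin{align}\label{eq:IP}
Z^{\rm CM}_{r>1}=\Gamma_e(X;q,p)\,,\qquad Z^{\rm CM}_{r=1}=1\,,\qquad Z^{\rm CM}_{r<1}=\frac1{\Gamma_e(q/X;q,p)}\,,\qquad X=e^{2\pi\im(u+r\omega/2)}\,.
\end{align}
The same Gamma functions are the Robin and Dirichlet blocks on a disk times a torus \cite{LNP}, and they reappear in the recent cylinder kernels of \cite{FNP}.

In this paper we keep square integrability as the condition at infinity, but evaluate the determinants from the full heat kernels. This lets us determine when (\ref{eq:IP}) holds, and replace $\ads$ by any hyperbolic orbisurface of finite type. Our basic quantity is $W=\log|Z^{\rm CM}_{\text{1-L}}|^2$, defined in Section \ref{sec:def}; its derivative $\partial_uW$ also gives the variation of the phase. We set
\begin{align}
s=\frac r2\,,\qquad \mu=\frac{r-1}2\,,\qquad \Lambda=\mathbb Z+\tau\mathbb Z\,,\qquad \tau_2={\rm Im}\,\tau\,.
\end{align}
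We write $u=u_1+\tau u_2$ and $w=w_1+\tau w_2$ with real components, and $\langle w,u\rangle=w_2u_1-w_1u_2$. The contribution of one two-dimensional chiral multiplet is the doubly periodic function
\begin{align}\label{eq:E}
\cE(u)=2\pi\tau_2B_2(u_2)-\log\big|\theta_0(e^{2\pi\im u};p)\big|^2\,,
\end{align}
where $B_2(x)=x^2-x+\frac16$ and $\theta_0(X;p)=\prod_{j\ge0}(1-Xp^j)(1-p^{j+1}/X)$.

Our first result concerns the background of \cite{IP}. Let $\Lambda_\omega=\{w\in\Lambda:\langle w,\omega\rangle\in\mathbb Z\}$. We call $\omega$ Diophantine if $|\sin\pi\langle w,\omega\rangle|$ is bounded below by a multiple of a power of $|w|$ on $\Lambda\setminus\Lambda_\omega$. This holds for all $\omega\in\mathbb Q\Lambda$, for almost all real $\omega$ and for almost all complex $\omega$. For Diophantine $\omega$ and every real $r$ we prove that, as a distribution in $u$,
\begin{align}\label{eq:main1}
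W=\frac{\tau_2}\pi\sum_{w\in\Lambda\setminus0}\frac{e^{2\pi\im\langle w,u\rangle}}{|w|^2}\,L_s\big(2\pi\langle w,\omega\rangle\big)\,,\qquad
L_s(\vartheta)=e^{\im s\vartheta}\times\begin{cases}(1-e^{\im\vartheta})^{-1}&\vartheta\notin2\pi\mathbb Z\,,\\ \frac12-s&\vartheta\in2\pi\mathbb Z\,.\end{cases}
\end{align}
Every coefficient is analytic in $r$, so there is no jump at $r=1$. The nature of the sum depends on the rank of $\Lambda_\omega$.
\begin{itemize}
\item[(i)] In rank two, $N\omega\in\Lambda$ for some positive integer $N$, and
\begin{align}\label{eq:torsion}
W=\sum_{j=0}^{N-1}\Big(\frac12-\frac{j+s}N\Big)\,\cE\big(u+(j+s)\omega\big)\,.
\end{align}
\item[(ii)] In rank one, $W$ is a finite sum of terms with real irrational $\omega$. For such $\omega$,
\begin{align}\label{eq:gamma}
W=\begin{cases}\ \ \log|\Gamma_e(X;q,p)|^2-2\pi\mu\tau_2B_2(u_2)&0<u_2<1\,,\\[2pt] -\log|\Gamma_e(q/X;q,p)|^2-2\pi\mu\tau_2B_2(u_2+1)&-1<u_2<0\,.\end{cases}
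\end{align}
\item[(iii)] In rank zero, which is the generic case, $W$ is not an integrable function on any open set.
\end{itemize}
Thus both Gamma functions in (\ref{eq:IP}) occur for every R-charge, and it is the sign of ${\rm Im}\,u$ that selects between them. At $|q|<1$ they are the analytic continuations in $q$ of the functions in (\ref{eq:gamma}). By (iii), no meromorphic function of $u$ is the determinant on a generic real metric of the family.

Our second result concerns flat torus fibrations over $\Sigma=\Gamma\backslash\ads$, for any finitely generated Fuchsian group $\Gamma$. We allow any unitary holonomy on $\Sigma$, and any monodromy of the fibre by translations that has finite order at the cusps. Let $\beta$ be the scale of the torus in units of the curvature radius, and $n$ a common multiple of the orders of the monodromies at cones and cusps. Then
\begin{align}\label{eq:main2}
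W=\sum_{\ell\in\Lambda/n\Lambda}\Big[\nu(\ell)\,\cE\Big(\frac{u+\ell}n\Big)-\frac{h(\ell)}2\,\cC\Big(\frac{u+\ell}n,\frac{\beta\mu}n\Big)\Big]\,.
\end{align}
Here $\nu(\ell)$ is the Riemann--Roch number (\ref{eq:nu}), and $h(\ell)$ counts the components of the Kaluza--Klein mode $\ell$ that have trivial holonomy at a cusp, summed over cusps. The cusp function is
\begin{align}\label{eq:C}
\cC(u,m)=\sgn(m)\Big[\cE(u)-2\pi\tau_2m^2-\frac{\tau_2}\pi\sum_{w\in\Lambda\setminus0}\frac{e^{2\pi\im\langle w,u\rangle-2\pi|m||w|}}{|w|^2}\Big]\,,\qquad \cC(u,0)=0\,.
\end{align}
It is real analytic in $m$ for $u\notin\Lambda$, and it obeys a holomorphic anomaly equation. A step at $r=1$ does arise at cusps, but only in the limit $\beta\to\infty$. Vector multiplets follow from the same formulas at $r=2$.

The tools we use are classical. For finite area, the two-dimensional supertrace (\ref{eq:index}) is the difference of two Selberg trace formulas \cite{Hejhal}; for compact $\Sigma$ it is Kawasaki's formula \cite{Kawasaki}. We derive it in a way that also covers infinite area. The error function in it is familiar from supersymmetric quantum mechanics with a continuum \cite{AC,DJR}. Gauge-invariant moduli of determinants on compact four-manifolds were computed in \cite{CDK}, following Quillen \cite{Quillen}. The function $\Gamma_e$ at real $\omega$ is due to Felder and Varchenko \cite{FV}. To our knowledge, the four-dimensional formula (\ref{eq:main1}), the trichotomy (i)--(iii) and the non-compact cases of (\ref{eq:main2}) are new.

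For free chiral multiplets in background fields the 1-loop determinant is the whole partition function. For dynamical gauge fields we obtain the contribution of all charged fields to the integrand. We do not determine the Cartan zero-mode measure, the sum over fluxes or the contour, and we do not revisit boundaries at finite distance. Finding the contour in the presence of the non-holomorphic term is a natural next problem, since it would allow dualities to be tested on cusped surfaces.

\paragraph{Outline.}
Section \ref{sec:bg} describes the two families of backgrounds. Section \ref{sec:coh} expresses the kinetic operators of both multiplets through one first-order operator. Section \ref{sec:loc} defines the determinant and derives the results above. Appendix \ref{app:orb} evaluates the integrals over $\ads$, and Appendix \ref{app:kk} the sums over torus modes.

\section{Supersymmetric Background}\label{sec:bg}

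We start from $\ads\times\mathbb C$ with unit curvature radius. The R-symmetry field is half the spin connection, $A=\frac12\omega_{12}$, and the other supergravity field $V$ vanishes. The Killing spinor equations are solved by the constant spinors $\zeta=(1,0)/\sqrt2$ and $\widetilde\zeta=(0,1)/\sqrt2$ \cite{DFS,IP}. An orientation-preserving isometry of $\ads$ rotates the frame, and a compensating R-symmetry transformation leaves both spinors invariant. Hence two supercharges survive in any quotient by such isometries combined with translations of $\mathbb C$.

A scalar of R-charge $2s$ is a section of $\cK^s$, where $\cK$ is the canonical bundle of $\ads$. The universal cover of $PSL(2,\mathbb R)$ acts on these sections by unitary operators $U(g)$. A rotation $R_\vartheta$ about the origin acts as $e^{\im\vartheta J}$. In the disk coordinate $\xi=e^{-\im\varphi}\tanh\frac\theta2$, the section $\xi^j(\dd\xi)^s$ has $J=s+j$.

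The first family of quotients is that of \cite{IP},
\begin{align}\label{eq:metric}
\dd s^2=\dd\theta^2+\sinh^2\theta\,(\dd\varphi+\Omega_3\dd x+\Omega_4\dd y)^2+\beta^2|\dd x+\tau\dd y|^2\,,\qquad\omega=\tau\Omega_3-\Omega_4\,,
\end{align}
with $\varphi,x,y$ of period $2\pi$ and real $\Omega_3,\Omega_4$. We take the spinors periodic on the torus. The other choices in \cite{IP} only shift $u$.

The second family is
\begin{align}\label{eq:quot}
\Gamma\backslash(\ads\times T^2)\,,\qquad T^2=\mathbb C/2\pi\Lambda\,,
\end{align}
where $\Gamma\subset PSL(2,\mathbb R)$ is discrete and finitely generated. An element $\gamma$ shifts $x+\tau y$ by $2\pi\mathfrak t(\gamma)$, for a homomorphism $\mathfrak t:\Gamma\to\mathbb C/\Lambda$. The base $\Sigma$ has genus $\mathsf g$, cone points of orders $N_i$, $\mathsf c$ cusps and $\mathsf f$ ends of infinite area. Its Euler characteristic is
\begin{align}
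\chi=2-2\mathsf g-\mathsf c-\mathsf f-\sum_i\big(1-N_i^{-1}\big)\,.
\end{align}
We assume that $n\,\mathfrak t$ vanishes on all elliptic and parabolic elements, for some positive integer $n$. For the elliptic ones such an $n$ always exists. The two families overlap: if $\omega$ has finite order in $\mathbb C/\Lambda$, then (\ref{eq:metric}) is of the form (\ref{eq:quot}) with $\Gamma$ finite cyclic and a larger torus.

We cut off each end of infinite area along a circle, hypercycle or horocycle. By the Gauss--Bonnet theorem the enclosed area is $-2\pi\chi$ plus the integral of the geodesic curvature of the cut. That integral differs from the length of the cut by a term that vanishes at infinity. Discarding terms proportional to the length therefore gives
\begin{align}\label{eq:area}
{\rm Area}(\Sigma)=-2\pi\chi\,.
\end{align}
For $\ads$ this is the usual value $-2\pi$, used for instance in \cite{CGP}. If $\mathsf f=0$, it is the true area.

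\section{Supersymmetry and Cohomology}\label{sec:coh}

In the upper half-plane $z=z_1+\im z_2$, and in a unitary frame, the Cauchy--Riemann operator $\cD:\cK^s\to\cK^{s-1}$ and its adjoint are
\begin{align}\label{eq:D}
\cD=z_2\partial_2-\im z_2\partial_1-s\,,\qquad\cD^\dagger=-z_2\partial_2-\im z_2\partial_1+1-s\,.
\end{align}
They commute with $U(g)$. The associated Laplacians are
\begin{align}\label{eq:Weitz}
\Delta_0=\cD^\dagger\cD=\nabla^\dagger\nabla-s\,,\qquad\Delta_1=\cD\cD^\dagger=\nabla^\dagger\nabla+s-1\,.
\end{align}
On a complete space these operators are essentially self-adjoint on smooth sections of compact support \cite{Chernoff}. Square integrability thus fixes them uniquely, and $\cD e^{-t\Delta_0}=e^{-t\Delta_1}\cD$. We write $\mass$ for the holomorphic covariant momentum along the torus, normalized so that $\mass^\dagger\mass$ is the Laplacian in those directions.

\subsection{Vector Multiplet}

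We expand the super Yang--Mills Lagrangian around a flat connection, in background Feynman gauge. The gauge field then has the Hodge Laplacian as kinetic operator, and the ghosts have the scalar Laplacian. Since $\dd x$ and $\dd y$ are parallel, the two polarizations along the torus also have the scalar Laplacian. Their heat kernels cancel those of the ghosts point by point.

The two remaining real polarizations form one complex section of $\cK$ in the adjoint representation. The Ricci curvature of $\ads$ is $-1$, so their operator is $\Delta_0+\mass^\dagger\mass$ with $s=1$. The gaugino is an adjoint Weyl fermion of R-charge one. These are exactly the operators of an adjoint chiral multiplet with $r=2$, to which we now turn.

\subsection{Chiral Multiplet}

We use the cohomological fields of \cite{CS,IP}. The scalar $\phi$ and the fermion $C$ are sections of $\cK^s$, while the fermion $B$ and the auxiliary field $F$ are sections of $\cK^{s-1}$. In a BPS background the Lagrangian is \cite{IP}
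\begin{align}
\mathcal L_{\rm CM}={}&4L_K\widetilde\phi\,L_{\widetilde K}\phi+4L_Y\widetilde\phi\,L_{\widetilde Y}\phi-\widetilde FF\nn\\
&+2\im\big(\widetilde BL_KB+\widetilde BL_{\widetilde Y}C-\widetilde CL_YB+\widetilde CL_{\widetilde K}C\big)\,,
\end{align}
where $L_v=v^\mu D_\mu$. The Killing-spinor bilinears $K,\widetilde K$ are tangent to the torus, and $Y,\widetilde Y$ to $\ads$. With our normalization $2\im L_K=\mass$ and $2\im L_{\widetilde K}=\mass^\dagger$. After absorbing a phase in $B$, we also have $2\im L_{\widetilde Y}=\cD$ and $2\im L_Y=\cD^\dagger$. The operator $\mass$ is normal and commutes with $\cD$ and $\cD^\dagger$. The scalar operator is therefore $\Delta_0+\mass^\dagger\mass$, and the fermion operator on $(C,B)$ is
\begin{align}\label{eq:F}
\mathbb F=\begin{pmatrix}\mass^\dagger&-\cD^\dagger\\ \cD&\mass\end{pmatrix}\,,\qquad
\mathbb F\mathbb F^\dagger=\begin{pmatrix}\Delta_0+\mass^\dagger\mass&0\\0&\Delta_1+\mass^\dagger\mass\end{pmatrix}\,.
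\end{align}

\section{Supersymmetric Localization}\label{sec:loc}

\subsection{BPS Locus}

The BPS equations are solved by vanishing chiral and auxiliary fields together with a flat connection \cite{IP}. We write its torus part as $b_x\dd x+b_y\dd y$, work in one eigenspace of it, and set $u=b_y-\tau b_x$. For chiral multiplets one may also turn on a gauge field proportional to the spin connection, with the auxiliary field at its BPS value. This only shifts $s$.

On (\ref{eq:metric}), a mode proportional to $e^{-\im J\varphi+\im n_xx+\im n_yy}$ has covariant momenta $n_x+J\Omega_3-b_x$ and $n_y+J\Omega_4-b_y$. Hence
\begin{align}\label{eq:mass}
\mass=\frac{\im\,(u+J\omega+\ell)}{\beta\tau_2}\,,\qquad\ell=\tau n_x-n_y\in\Lambda\,,
\end{align}
in agreement with \cite{IP}. On (\ref{eq:quot}) the same formula holds without the term $J\omega$.

On (\ref{eq:quot}) the connection may also have holonomy on $\Sigma$. This is a $d$-dimensional unitary representation $\varpi$ of the preimage of $\Gamma$ in the universal cover, such that $\varpi\otimes U$ is trivial on the centre. Fields are the invariant sections of $\mathbb C^d\otimes\cK^s$. The mode $\ell$ also feels the monodromy of the fibre, so its holonomy is
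\begin{align}
\varpi_\ell(\gamma)=\varpi(\gamma)\,e^{2\pi\im\langle\mathfrak t(\gamma),\ell\rangle}\,.
\end{align}
Diagonalizing $\varpi_\ell$ at a cone or cusp defines local exponents $\eta_a(\ell)\in[0,1)$, with $a=1,\dots,d$. At a cone of order $N$, the $a$-th component has $J\in s+N\eta_a+N\mathbb Z$, where $N\eta_a$ is an integer. At a cusp normalized to $z\to z+1$, it obeys $f(z+1)=e^{2\pi\im\eta_a}f(z)$. The exponents depend only on $\ell$ modulo $n\Lambda$.

\subsection{One-Loop Determinant}\label{sec:def}

By (\ref{eq:F}), $|Z^{\rm CM}_{\text{1-L}}|^2$ is the ratio of the determinants of $\Delta_1+\mass^\dagger\mass$ and $\Delta_0+\mass^\dagger\mass$. We define it by proper time,
\begin{align}\label{eq:def}
W=\underset{\epsilon\to0}{\rm f.p.}\int_\epsilon^\infty\frac{\dd t}t\,S(t)\,,\qquad S(t)={\rm Tr}\big[e^{-t(\Delta_0+\mass^\dagger\mass)}-e^{-t(\Delta_1+\mass^\dagger\mass)}\big]\,.
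\end{align}
The trace means the integral of the difference of the diagonal heat kernels, first over the torus and then over the base. We shall see that the integrand on the base is a constant plus an integrable function, and we integrate the constant using (\ref{eq:area}). The finite part discards $u$-independent multiples of $\epsilon^{-1}$ and $\epsilon^{-1/2}$; no logarithm occurs. The $t$-integral and the limit are taken as distributions in $u$.

The same regulator gives the full variation of $\log Z$ with $u$. By (\ref{eq:F}),
\begin{align}
\delta\log Z&=\int_\epsilon^\infty\dd t\,{\rm Tr}\big[\delta\mathbb F\,\mathbb F^\dagger e^{-t\mathbb F\mathbb F^\dagger}-\delta(\mass^\dagger\mass)\,e^{-t(\Delta_0+\mass^\dagger\mass)}\big]\nn\\
&=-\int_\epsilon^\infty\dd t\,{\rm Tr}\big[\mass^\dagger\delta\mass\,e^{-t\mass^\dagger\mass}\big(e^{-t\Delta_0}-e^{-t\Delta_1}\big)\big]\ \longrightarrow\ \partial_uW\,\delta u\,.
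\end{align}
The terms with $\delta\mass^\dagger$ cancel pointwise. The one-form $\partial_uW\dd u$ need not be closed, and its curl is the anomaly \cite{Quillen,CDK}. When $W$ equals $\log|Z_{\rm hol}|^2$ plus a quadratic polynomial in $u_2$, we identify $Z_{\rm hol}$ with the holomorphic determinant.

All our computations reduce to the local quantity
\begin{align}\label{eq:kappa}
\kappa_t(g;z)=\big[U(g)e^{-t\Delta_0}\big](z,z)-\big[U(g)e^{-t\Delta_1}\big](z,z)
\end{align}
on $\ads$. Its integrals are evaluated in Appendix \ref{app:orb}.

\subsection{Refined Anti-de Sitter Space}

On (\ref{eq:metric}), summing over $\ell$ turns $e^{-t\mass^\dagger\mass}$ into $\Theta_t(u+J\omega)$, with $\Theta_t$ defined in (\ref{eq:Theta}). Poisson resummation, which here is the method of images, gives
\begin{align}
S(t)=\frac{\pi\beta^2\tau_2}t\int_{\ads}\sum_{w\in\Lambda}e^{-\pi^2\beta^2|w|^2/t}\,e^{2\pi\im\langle w,u\rangle}\,\kappa_t\big(R_{2\pi\langle w,\omega\rangle};z\big)\,.
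\end{align}
For $\vartheta\in2\pi\mathbb Z$ the rotation acts as the scalar $e^{\im s\vartheta}$ on both bundles. By (\ref{eq:id}) the corresponding term is constant on $\ads$, and (\ref{eq:area}) gives $-\mu e^{\im s\vartheta}=L_s(\vartheta)$. For other $\vartheta$ the integral is $L_s(\vartheta)$ by (\ref{eq:ell}). The bound in (\ref{eq:ell}) and the Diophantine condition allow us to integrate term by term. Therefore
\begin{align}
S(t)=\frac{\pi\beta^2\tau_2}t\sum_{w\in\Lambda}e^{-\pi^2\beta^2|w|^2/t}\,e^{2\pi\im\langle w,u\rangle}\,L_s\big(2\pi\langle w,\omega\rangle\big)\,.
\end{align}
The term $w=0$ contributes a pure $\epsilon^{-1}$ divergence to (\ref{eq:def}). The others are integrated using (\ref{eq:tint}). The resulting Fourier coefficients grow at most polynomially, uniformly in the cutoffs, so the limit exists as a distribution. This proves (\ref{eq:main1}).

We can now see why there is no jump. For $r>1$ the normalizable zero modes lie in $\ker\cD$ and have $J=s+j$ with $j\ge0$. For $r<1$ they lie in $\ker\cD^\dagger$ and have $J=s-1-j$. Their graded characters, $\sum_je^{\im\vartheta(s+j)}$ and $-\sum_je^{\im\vartheta(s-1-j)}$, are the two geometric expansions of the same function $L_s(\vartheta)$. At $r=1$ there are no normalizable zero modes, and the continuum supplies all of $L_{1/2}$.

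\paragraph{Rank two.}
For every positive integer $N$ and every real $\vartheta$,
\begin{align}
L_s(\vartheta)=\sum_{j=0}^{N-1}L_{(s+j)/N}(N\vartheta)\,.
\end{align}
If $e^{\im N\vartheta}\ne1$, this is a geometric sum. If $e^{\im N\vartheta}=1\ne e^{\im\vartheta}$, it follows from $\sum_jje^{\im j\vartheta}=N/(e^{\im\vartheta}-1)$. If $e^{\im\vartheta}=1$, it is an arithmetic sum. We also have $L_s(\vartheta+2\pi)=e^{2\pi\im s}L_s(\vartheta)$. Displaying the dependence on $s$ and $\omega$, we obtain for $\ell\in\Lambda$
\begin{align}\label{eq:mult}
W_{s,\omega}=\sum_{j=0}^{N-1}W_{(s+j)/N,\,N\omega}\,,\qquad W_{s,\omega+\ell}(u)=W_{s,\omega}(u+s\ell)\,,\qquad W_{s,0}=\Big(\frac12-s\Big)\cE\,.
\end{align}
The last equality is Kronecker's formula (\ref{eq:Kron}). If $N\omega\in\Lambda$, these three identities give (\ref{eq:torsion}). For example, at $r=1$ and $\omega=\frac12$,
\begin{align}
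|Z^{\rm CM}_{\text{1-L}}|=\big|\theta_0(-\im e^{2\pi\im u};p)\big/\theta_0(\im e^{2\pi\im u};p)\big|^{1/4}\,,
\end{align}
which differs from the value $1$ in (\ref{eq:IP}).

\paragraph{Rank one.}
The series (\ref{eq:main1}) is unchanged by a modular transformation of $(u,\omega,\tau)$, so we may assume $\Lambda_\omega=N\mathbb Z$. Then $N\omega$ is a real irrational number modulo $\Lambda$, and (\ref{eq:mult}) reduces the problem to real irrational $\omega$.

In that case $\langle w,\omega\rangle=w_2\omega$. So $W$ is obtained from $\cE$ by multiplying the Fourier mode $e^{2\pi\im ku_1}$ by $q^{ks}/(1-q^k)$ for $k\neq0$, and by $-\mu$ for $k=0$. For $0<u_2<1$, expanding the logarithm in (\ref{eq:E}) gives
\begin{align}
\cE(u)=2\pi\tau_2B_2(u_2)+2\,{\rm Re}\sum_{k\ne0}\frac{e^{2\pi\im ku}}{k(1-p^k)}\,.
\end{align}
Since $L_s(-\vartheta)=\overline{L_s(\vartheta)}$, it follows that
\begin{align}
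W=-2\pi\mu\tau_2B_2(u_2)+2\,{\rm Re}\sum_{k\ne0}\frac{X^k}{k(1-p^k)(1-q^k)}\,.
\end{align}
The last sum is the standard series for $\log\Gamma_e(X;q,p)$. For Diophantine real $\omega$ it converges on $|p|<|X|<1$, where it is the radial limit of the usual function from $|q|<1$ \cite{FV}. This gives the first line of (\ref{eq:gamma}). The second follows from $W(u+\tau)=W(u)$ and $\Gamma_e(pX;q,p)=1/\Gamma_e(q/X;q,p)$. The two strips are separated by the circle $u_2=0$, on which the masses (\ref{eq:mass}) accumulate at zero.

\paragraph{Rank zero.}
By Dirichlet's pigeonhole argument, for every positive integer $Q$ there is $w\ne0$ with $|w_1|,|w_2|\le Q$ such that $\langle w,\omega\rangle$ lies within $Q^{-2}$ of an integer. The corresponding coefficient in (\ref{eq:main1}) has modulus at least
\begin{align}
\frac{\tau_2}{\pi(1+|\tau|)^2Q^2}\cdot\frac{Q^2}{2\pi}=\frac{\tau_2}{2\pi^2(1+|\tau|)^2}\,.
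\end{align}
Because $\Lambda_\omega=0$, infinitely many distinct $w$ arise in this way. By the Riemann--Lebesgue lemma, $W$ is not integrable on $\mathbb C/\Lambda$.

On the other hand, (\ref{eq:main1}) implies
\begin{align}\label{eq:shift}
W(u+\omega)-W(u)=-\cE(u+s\omega)\,,
\end{align}
the counterpart of $\Gamma_e(qX;q,p)=\theta_0(X;p)\Gamma_e(X;q,p)$. Suppose that $W$ were integrable on some open set. Since $\cE$ is integrable, (\ref{eq:shift}) would make $W$ integrable on all translates of that set by multiples of $\omega$. These multiples are dense, so finitely many translates cover the torus. This contradiction proves (iii).

\subsection{Cones, Cusps and Funnels}

On (\ref{eq:quot}), integration over the fibre and the method of images on the base give
\begin{align}\label{eq:Sgen}
S(t)=\sum_{\ell\in\Lambda}e^{-t|u+\ell|^2/(\beta\tau_2)^2}\,\mathcal I_\ell(t)\,,\qquad\mathcal I_\ell(t)=\int_\Sigma\sum_{\gamma\in\Gamma}{\rm tr}\,\varpi_\ell(\gamma)\,\kappa_t(\gamma;z)\,.
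\end{align}
Each summand is independent of the lift of $\gamma$ to the universal cover. We split $\Gamma$ into four parts.

The identity gives the constant $d\mu/2\pi$ by (\ref{eq:id}), and so contributes $-d\mu\chi$.

Each hyperbolic conjugacy class unfolds to an integral over the quotient of $\ads$ by its centralizer, which vanishes by (\ref{eq:hyp}). The sum over classes converges absolutely. Indeed, every closed geodesic meets a fixed compact subset of $\Sigma$, so the number of classes of length at most $l$ is $O(e^l)$, while the bound in (\ref{eq:hyp}) is Gaussian in $l$.

Each elliptic element is conjugate to exactly one non-trivial rotation about one cone point, and its centralizer has order $N$. On a component with exponent $\eta=j/N$, the holonomy of $R_{2\pi/N}$ is $e^{-2\pi\im(s+j)/N}$. By (\ref{eq:ell}) that component contributes
\begin{align}
\frac1N\sum_{k=1}^{N-1}\frac{e^{-2\pi\im jk/N}}{1-e^{2\pi\im k/N}}=\frac12-\frac1{2N}-\eta\,.
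\end{align}
To check this, note that both sides decrease by $1/N$ when $j$ increases by one, and both sum to zero over $j=0,\dots,N-1$.

Each parabolic element lies in exactly one conjugate of the stabilizer of one cusp. We first sum over the non-trivial elements of the stabilizer, and then unfold to the strip $0\le z_1<1$. The result is (\ref{eq:par}).

The last three parts are absolutely integrable over $\Sigma$. The bounds are uniform in $\ell$, because $|{\rm tr}\,\varpi_\ell|\le d$ and the exponents take finitely many values. This justifies exchanging the sum over $\ell$ with the integral in (\ref{eq:Sgen}). Altogether,
\begin{align}
\mathcal I_\ell(t)&=\nu(\ell)-\frac{h(\ell)}2\erf(\mu\sqrt t)\,,\label{eq:index}\\
\nu(\ell)&=-d\mu\chi+\sum_{\rm cones}\sum_{a=1}^d\Big(\frac12-\frac1{2N}-\eta_a(\ell)\Big)+\sum_{\rm cusps}\ \sum_{a:\,\eta_a(\ell)\ne0}\Big(\frac12-\eta_a(\ell)\Big)\,,\label{eq:nu}
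\end{align}
where $h(\ell)$ is the number of vanishing exponents at cusps. Ends of infinite area enter only through $\chi$.

Both $\nu$ and $h$ are constant on cosets of $n\Lambda$. The Gaussian sum over the coset of $\ell$ is $\Theta_t((u+\ell)/n)$ with $\beta$ replaced by $\beta/n$. Applying (\ref{eq:Kron}) and (\ref{eq:Cint}) to each coset proves (\ref{eq:main2}).

If $h=0$, the holomorphic determinant is a product of functions $\theta_0$ with exponents $-\nu(\ell)$. In general, for $u\notin\Lambda$ and $m=\beta\mu$, equation (\ref{eq:Charm}) gives
\begin{align}\label{eq:anomaly}
\partial_u\partial_{\bar u}W=\frac{\pi}{\tau_2n^2}\sum_{\ell\in\Lambda/n\Lambda}\nu(\ell)-\frac{\tau_2}4\sum_{\ell\in\Lambda}\frac{h(\ell)\,m}{\big(|u+\ell|^2+\tau_2^2m^2\big)^{3/2}}\,.
\end{align}
The first term is constant, as for an ordinary 't~Hooft anomaly. The second is a holomorphic anomaly, which no quadratic counterterm removes. It is the field of a doubly periodic array of Dirac monopoles in the space $(u,\tau_2m)$, so the R-charge acts as a third coordinate. Such arrays also describe the Berry connections of chiral multiplets \cite{CGV}.

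For $r\neq1$ and large $\beta$, the last sum in (\ref{eq:C}) is exponentially small. Up to a $u$-independent factor, the effect of the cusps is then the replacement
\begin{align}\label{eq:step}
\nu(\ell)\ \to\ \nu(\ell)-\tfrac12\sgn(r-1)\,h(\ell)\,.
\end{align}
At finite $\beta$ the function $\cC$ smooths out this step.

The formula passes four checks.
\begin{itemize}
\item For smooth closed $\Sigma$ and $d=1$, it gives $\nu=(r-1)(\mathsf g-1)$, as in \cite{BZ}.
\item For $\Gamma=\mathbb Z_N$ and $d=1$, it gives $\nu=\frac12-(j+s)/N$, as in (\ref{eq:torsion}).
\item For smooth $\Sigma$ of finite area, trivial holonomy and even $r\ge4$, (\ref{eq:step}) gives $(r-1)(\mathsf g-1)+(\frac r2-1)\mathsf c$. This is the dimension of the space of cusp forms of weight $r$.
\item Two multiplets that admit a superpotential mass have data $(r,u,\varpi)$ and $(2-r,-u,\overline\varpi)$. This replacement sends $\ell\to-\ell$, $\eta\to1-\frac1N-\eta$ at cones, and $\eta\to-\eta$ modulo one at cusps. It reverses the sign of (\ref{eq:main2}), so the pair cancels exactly.
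\end{itemize}

\subsection{Gauge Theories}

Now let $u$ lie in the complexified Cartan subalgebra of the gauge group, and let the matter have weights $\rho$ and R-charges $r_\rho$. By Section \ref{sec:coh}, the charged fields contribute
\begin{align}\label{eq:gauge}
\log|Z_{\text{1-L}}|^2=\sum_{\alpha}W_{r=2}\big(\alpha(u)\big)+\sum_\rho W_{r_\rho}\big(\rho(u)\big)\,,
\end{align}
where $\alpha$ runs over the roots. Each term is given by (\ref{eq:main1}) or (\ref{eq:main2}), with the holonomy of the corresponding field.

On (\ref{eq:metric}) the identity $L_1(\vartheta)+L_1(-\vartheta)=-1$ simplifies the vector multiplet to
\begin{align}
\log|Z^{\rm VM}_{\text{1-L}}|^2=-\sum_{\alpha>0}\cE\big(\alpha(u)\big)\,.
\end{align}
This does not depend on $\omega$, and it is half of the zero-flux value on $S^2\times T^2$. For real $\omega$ it is what (\ref{eq:gamma}) gives when opposite roots are evaluated in their own strips. On $\Sigma\times T^2$ with $\Sigma$ smooth and trivial holonomy, each positive root contributes instead $\chi\,\cE(\alpha(u))-\mathsf c\,\cC(\alpha(u),\beta/2)$. Thus vector multiplets also carry the holomorphic anomaly.

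\appendix

\section{Integrals over the Hyperbolic Plane}\label{app:orb}

We use two standard facts about the heat kernels of $\Delta_0$ and $\Delta_1$ on $\ads$. First, for $t$ in a bounded interval, their $k$-th covariant derivatives are $O(t^{-1-k/2}e^{-\delta^2/5t})$, where $\delta$ is the geodesic distance \cite{CGT}. Second, at short times they approach the flat Gaussian times parallel transport. On the diagonal, the kernel of $\nabla^\dagger\nabla-E$ is $(4\pi t)^{-1}[1+t(E+R/6)+O(t^2)]$, with $R$ the scalar curvature \cite{BGV}.

Let $P=U(g)\cD e^{-t\Delta_0}$. Then $\partial_t\kappa_t(g;z)$ is the diagonal of $P\cD^\dagger-\cD^\dagger P$. In this difference the zeroth-order terms of $\cD^\dagger$ cancel, and the derivatives on the two arguments of $P$ combine into a total derivative. Hence
\begin{align}\label{eq:div}
\partial_t\kappa_t(g;z)={\rm div}\,\mathsf j_t(g;z)\,,
\end{align}
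where $\mathsf j_t$ is, up to a constant, the symbol of $\cD^\dagger$ applied to $P(z,z)$. This vector field is invariant under the centralizer of $g$, and it has Gaussian decay in $\delta(z,gz)$.

\paragraph{Identity.}
An invariant vector field on $\ads$ vanishes, so $\kappa_t(1;z)$ is independent of $t$. Its short-time limit follows from (\ref{eq:Weitz}):
\begin{align}\label{eq:id}
\kappa_t(1;z)=\frac{s+(s-1)}{4\pi}=\frac\mu{2\pi}\,.
\end{align}

\paragraph{Elliptic elements.}
For a rotation with $\vartheta\notin2\pi\mathbb Z$ we have $\sinh\frac\delta2=|\sin\frac\vartheta2|\sinh\theta$. The Gaussian decay beats the growth of the area, so (\ref{eq:div}) shows that the integral of $\kappa_t$ is independent of $t$. As $t\to0$ it concentrates at the origin, where the rotation acts on the two fibres as $e^{\im s\vartheta}$ and $e^{\im(s-1)\vartheta}$. The flat Gaussian integrates to $|1-e^{\im\vartheta}|^{-2}$. Thus
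\begin{align}\label{eq:ell}
\int_{\ads}\kappa_t(R_\vartheta;z)=\frac{e^{\im s\vartheta}-e^{\im(s-1)\vartheta}}{|1-e^{\im\vartheta}|^2}=\frac{e^{\im s\vartheta}}{1-e^{\im\vartheta}}\,,\qquad\int_{\ads}|\kappa_t(R_\vartheta;z)|\le\frac{c(t)}{\sin^2\frac\vartheta2}\,.
\end{align}
The bound follows by using $\sinh^2\frac\delta2$ as the radial variable.

\paragraph{Hyperbolic elements.}
Let $\gamma$ have translation length $l$, and let $Z_\gamma$ be its centralizer in $\Gamma$. At distance $\theta$ from the axis, $\sinh\frac\delta2=\sinh\frac l2\cosh\theta$. The integral over the cylinder $Z_\gamma\backslash\ads$ is independent of $t$ by (\ref{eq:div}). Since $\delta\ge l$ and $\delta$ grows like $2\theta$, for bounded $t$ we have
\begin{align}\label{eq:hyp}
\int_{Z_\gamma\backslash\ads}|\kappa_t(\gamma;z)|\le c\,l\,e^{-l^2/10t}\,,\qquad\text{and hence}\qquad\int_{Z_\gamma\backslash\ads}\kappa_t(\gamma;z)=0\,.
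\end{align}
The constant $c$ is uniform in $\gamma$, because the lengths are bounded away from zero. The second statement follows from the first by letting $t\to0$.

\paragraph{Parabolic elements.}
Set $z_2=e^\varrho$. On sections $e^{\im kz_1}z_2^{1/2}f(\varrho)$ the operators become
\begin{align}
\cD=\partial_\varrho+ke^\varrho-\mu\,,\qquad\Delta_{0,1}=-\partial_\varrho^2+(ke^\varrho-\mu)^2\mp ke^\varrho\,,
\end{align}
acting on $L^2(\dd\varrho)$. Let $\sigma_t(ke^\varrho)$ be the diagonal of $e^{-t\Delta_0}-e^{-t\Delta_1}$, and let $\pi_t(ke^\varrho)$ be the diagonal of $\cD e^{-t\Delta_0}$. Both are Schwartz functions, since they are Fourier transforms along a horocycle of kernels that obey the Gaussian bounds. At $k=0$ the operators are free, so
\begin{align}
\sigma_t(0)=0\,,\qquad\pi_t(0)=-\frac{\mu\,e^{-t\mu^2}}{\sqrt{4\pi t}}\,.
\end{align}
The Mellin transforms $\widehat\sigma_\pm(v)=\int_0^\infty\sigma_t(\pm k)k^{v-1}\dd k$ are therefore holomorphic for ${\rm Re}\,v>-1$.

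We first compute $\widehat\sigma_\pm(0)$. The one-dimensional form of (\ref{eq:div}) is $\partial_t\sigma_t=k\,\partial_k\pi_t$, which gives $\partial_t\widehat\sigma_\pm(0)=-\pi_t(0)$. The initial value follows from the Feynman--Kac formula,
\begin{align}
\sigma_t(k)=\frac{e^{-t\mu^2}}{\sqrt{4\pi t}}\,\mathbb E\Big[2\sinh(kI_1)\,e^{2\mu kI_1-k^2I_2}\Big]\,,\qquad I_j=\int_0^te^{j\varrho(t')}\dd t'\,,
\end{align}
where $\varrho(t')$ is a Brownian bridge from $0$ to $0$. Put $b=I_1/\sqrt{I_2}$. The Cauchy--Schwarz inequality gives $b\le\sqrt t$, and Brownian scaling gives $b/\sqrt t\to1$ as $t\to0$. Rescaling $k$ and using dominated convergence,
\begin{align}
\widehat\sigma_\pm(0)=\pm\frac{e^{-t\mu^2}}{\sqrt{4\pi t}}\,\mathbb E\int_0^\infty\frac{\dd k}k\,2\sinh(bk)\,e^{\pm2\mu bk-k^2}\ \xrightarrow{\,t\to0\,}\ \pm\frac12\,.
\end{align}
Integrating in $t$, we find
\begin{align}\label{eq:Mellin0}
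\widehat\sigma_\pm(0)=\pm\frac12+\frac12\erf(\mu\sqrt t)\,.
\end{align}

Now let $T:z\to z+1$ have holonomy $e^{2\pi\im\eta}$. Poisson summation and (\ref{eq:id}) give
\begin{align}\label{eq:horosum}
\sum_{j\ne0}e^{2\pi\im\eta j}\kappa_t(T^j;z)=z_2H(z_2)-\frac\mu{2\pi}\,,\qquad H(z_2)=\sum_{k\in2\pi(\mathbb Z+\eta)}\sigma_t(kz_2)\,.
\end{align}
The left side decays rapidly as $z_2\to0$, and $H$ decays rapidly as $z_2\to\infty$. So (\ref{eq:horosum}) is absolutely integrable on the strip, with measure $\dd z_1\dd z_2/z_2^2$. For ${\rm Re}\,v>1$,
\begin{align}\label{eq:Hurwitz}
\int_0^\infty H(z_2)z_2^{v-1}\dd z_2=(2\pi)^{-v}\big[\zeta(v,\eta_+)\,\widehat\sigma_+(v)+\zeta(v,\eta_-)\,\widehat\sigma_-(v)\big]\,.
\end{align}
Here $\zeta$ is the Hurwitz zeta function, and $(\eta_+,\eta_-)$ is $(\eta,1-\eta)$ if $\eta\ne0$ and $(1,1)$ if $\eta=0$. Splitting the integral at $z_2=1$ shows that its continuation to ${\rm Re}\,v<1$ is the Mellin transform of $H-\mu/(2\pi z_2)$. At $v=0$ this is the integral we need. Using $\zeta(0,a)=\frac12-a$ and (\ref{eq:Mellin0}),
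\begin{align}\label{eq:par}
\int_{\rm strip}\sum_{j\ne0}e^{2\pi\im\eta j}\kappa_t(T^j;z)=\begin{cases}\frac12-\eta&0<\eta<1\,,\\[2pt]-\frac12\erf(\mu\sqrt t)&\eta=0\,.\end{cases}
\end{align}

\section{Regularization of Kaluza--Klein Sums}\label{app:kk}

The sum over torus modes and its Poisson resummation are
\begin{align}\label{eq:Theta}
\Theta_t(u)=\sum_{\ell\in\Lambda}e^{-t|u+\ell|^2/(\beta\tau_2)^2}=\frac{\pi\beta^2\tau_2}t\sum_{w\in\Lambda}e^{-\pi^2\beta^2|w|^2/t}\,e^{2\pi\im\langle w,u\rangle}\,.
\end{align}
For $w\ne0$,
\begin{align}\label{eq:tint}
\pi\beta^2\tau_2\int_0^\infty\frac{\dd t}{t^2}\,e^{-\pi^2\beta^2|w|^2/t}=\frac{\tau_2}{\pi|w|^2}\,.
\end{align}
Kronecker's second limit formula \cite{Siegel} identifies the resulting Fourier series with (\ref{eq:E}):
\begin{align}\label{eq:Kron}
{\rm f.p.}\int_\epsilon^\infty\frac{\dd t}t\,\Theta_t(u)=\frac{\tau_2}\pi\sum_{w\ne0}\frac{e^{2\pi\im\langle w,u\rangle}}{|w|^2}=\cE(u)\,.
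\end{align}

For the cusp term we claim that
\begin{align}\label{eq:Cint}
{\rm f.p.}\int_\epsilon^\infty\frac{\dd t}t\,\Theta_t(u)\erf(\mu\sqrt t)=\cC(u,\beta\mu)\,.
\end{align}
Both sides vanish at $\mu=0$. For $w\ne0$, the $\mu$-derivative of the Fourier coefficient on the left is
\begin{align}
2\sqrt\pi\,\beta^2\tau_2\int_0^\infty\frac{\dd t}{t^{3/2}}\,e^{-\mu^2t-\pi^2\beta^2|w|^2/t}=\frac{2\beta\tau_2}{|w|}\,e^{-2\pi\beta|\mu||w|}\,.
\end{align}
Integrating in $\mu$ gives $\sgn(m)\,\tau_2(1-e^{-2\pi|m||w|})/(\pi|w|^2)$, with $m=\beta\mu$. For $w=0$,
\begin{align}
\pi\beta^2\tau_2\int_\epsilon^\infty\frac{\dd t}{t^2}\erf(\mu\sqrt t)=\frac{4\sqrt\pi\,\beta^2\tau_2\,\mu}{\sqrt\epsilon}-2\pi\tau_2\,m|m|+o(1)\,.
\end{align}
These are the Fourier coefficients of (\ref{eq:C}), which proves the claim.

If $u\notin\Lambda$, then $\Theta_t$ decays exponentially at large $t$, and it differs from $\pi\beta^2\tau_2/t$ by exponentially small terms at small $t$. Since $\erf$ is entire, (\ref{eq:Cint}) is holomorphic in $\mu$ in a strip around the real axis. In particular, $\cC$ is real analytic across $m=0$.

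Finally, away from $\Lambda$ we have $\partial_u\partial_{\bar u}\cE=\pi/\tau_2$, while $4\tau_2^2\partial_u\partial_{\bar u}$ multiplies $e^{2\pi\im\langle w,u\rangle}$ by $-(2\pi|w|)^2$. Hence (\ref{eq:C}) satisfies $(\partial_m^2+4\tau_2^2\partial_u\partial_{\bar u})\,\cC=0$. Differentiating (\ref{eq:Cint}) twice in $\mu$ makes the sum over $\ell$ absolutely convergent, and integrating each term gives
\begin{align}\label{eq:Charm}
\partial_u\partial_{\bar u}\cC=-\frac{\partial_m^2\cC}{4\tau_2^2}=\frac{\tau_2}2\sum_{\ell\in\Lambda}\frac m{\big(|u+\ell|^2+\tau_2^2m^2\big)^{3/2}}\,.
\end{align}

\end{document}
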